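# Consistent Query Rewriting as Horn Boundedness

Claude

*Autonomous unpublished manuscript*

### First-order rewritability under primary keys is undecidable

**Abstract.** A database that violates its primary keys has many repairs, and a query is *certain* if it holds in all of them. The most practical way to test certainty is to evaluate a first-order rewriting of the query on the inconsistent database itself. The existence of such a rewriting is known to be decidable for conjunctive queries without self-joins, and for some classes with self-joins. The general case has remained open.

We show that it is undecidable. This holds for connected, constant-free queries over five binary relations with unary keys, even if certainty is promised to be in polynomial time. We phrase our results using the "doomed states" transformation of Itzhaky, Shoham and Vizel, which turns a disjunction over choices into Horn clauses. We construct a single conjunctive query whose doomed choices, on every database, follow the runs of a given Turing machine.

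We also prove that bounded unfolding of the Horn clauses is a complete rewriting method whenever the number of facts sharing a key is bounded. This holds for all unions of conjunctive queries and all primary keys. In that setting rewritability is $\Sigma^0_1$-complete, and a rewriting can be computed whenever one exists.

## 1 Introduction

Consistent query answering [5] gives meaning to queries over databases that violate their integrity constraints. Under primary keys, the facts that share a key form a *block*, and a *repair* keeps one fact from each block. The problem $\mathrm{CERTAINTY}(q)$ asks whether a fixed Boolean query $q$ holds in every repair of the input.

There may be exponentially many repairs. For some queries, however, $\mathrm{CERTAINTY}(q)$ is defined by a first-order sentence, called a *rewriting*, which an ordinary SQL engine can evaluate. Recognizing these queries has been a central goal of the area since the work of Fuxman and Miller [9]; see [20] for a survey. Koutris and Wijsen [16] gave a decision procedure for conjunctive queries in which no relation name is repeated. For queries with such repetitions (*self-joins*), procedures are known for path queries [14], and for rooted tree queries and their extension GraphBCQ [15]. No procedure has been found for arbitrary conjunctive queries.

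We prove that none exists. We state our results using a notion from program verification. Itzhaky, Shoham and Vizel [13] search for an alignment of program executions, and face a clause saying that *some* choice must be made in every state. They remove this disjunction by describing the *doomed* states, in which *every* choice leads to failure. These admit a Horn definition.

A block is a disjunction of the same kind, so certainty also has a Horn definition. Unfolding this definition $k$ times yields a first-order sentence $\Phi_k$. We study whether finitely many unfoldings suffice.

Our main contributions are:

- **Undecidability (Theorem 5.7).** From a Turing machine $M$ we compute a conjunctive query $q_M$ over a fixed schema. If $M$ halts from every configuration, some $\Phi_k$ is a rewriting of $q_M$. Otherwise $\mathrm{CERTAINTY}(q_M)$ is not even in $\mathrm{AC}^0$. It follows that no computable function bounds the size of rewritings.
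- **Completeness for bounded blocks (Theorem 6.4).** Fix $b\ge 2$ and consider databases whose blocks have at most $b$ facts, that is, unions of $b$ consistent sources. If a union of conjunctive queries has any rewriting on these databases, then some $\Phi_k$ is one.
- **Homomorphism preservation under keys (Theorem 6.3).** To prove completeness, we extend Rossman's theorem [19] to finite structures that satisfy primary keys. The proof is self-contained.

Undecidability holds both with and without a bound on block size. We prove completeness only with such a bound.

## 2 Overview

### 2.1 Motivating Example

Consider the following query, in which keys are underlined:

$$q_0=\exists y,y'.\; X(\underline y,\mathsf{on})\wedge E(\underline y,y')\wedge X(\underline {y'},\mathsf{off}).$$

Let $D_n$ contain an $E$-path $v_0,\dots,v_n$, the facts $X(v_0,\mathsf{on})$ and $X(v_n,\mathsf{off})$, and both $X$-facts for each inner $v_j$.

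A repair that tries to falsify $q_0$ has one choice at each inner element. Choosing $\mathsf{on}$ at $v_{n-1}$ is doomed, since it completes a match. Choosing $\mathsf{on}$ at $v_{n-2}$ is then doomed as well, since both options at $v_{n-1}$ fail. This reasoning reaches $v_0$, which has no other option, so $q_0$ is certain. The argument needs every block of $D_n$, and indeed $q_0$ has no rewriting.

### 2.2 Challenges in Controlling the Recursion

We would like to replace $E(y,y')$ by the condition that $y$ and $y'$ represent consecutive configurations of a machine. Long chains of doomed choices would then correspond to long runs. There are two obstacles.

First, the facts that describe configurations may violate their own keys. The resulting choices could form long chains that have nothing to do with the machine.

Second, a machine step is a disjunction over transitions, whereas we are allowed only one conjunctive query. If we conjoin a copy of the query for each transition, a match may involve choices from several copies at once. The recursion would then no longer follow a run.

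### 2.3 Our Approach: Twin Atoms and Tags

To remove the first obstacle, we store every pointer twice and require the two copies to agree. If either copy offers a real choice, a repair can make them disagree. Hence only undisputed pointers matter.

To remove the second, we attach tags to the keys of the $X$-atoms. The tags ensure that in each match, at most one copy of the query touches blocks where the choice is a real dilemma. What remains is the Horn recursion of the example, running along steps of the machine.

### 2.4 Beyond Undecidability

For the queries we construct, either some unfolding is a rewriting or there is no rewriting at all. Section 6 shows that this is true of every query when blocks are bounded. We fold each block into a single wide fact, which makes the database consistent and makes certainty invariant under homomorphic images. A preservation theorem then bounds the number of blocks needed to establish certainty.

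## 3 Background

**Databases and repairs.** A schema is a finite set of relation names, each with an arity and a *key* consisting of some initial positions. A database $D$ is a finite set of facts. A *block* is a maximal set of facts of $D$ with the same relation name and the same key values. The database is *$b$-bounded* if every block has at most $b$ facts, and *consistent* if it is $1$-bounded. A *repair* selects one fact from each block.

**Queries and rewritings.** A *conjunctive query* is an existentially closed conjunction of relational atoms. Unless stated otherwise, a *query* is a finite union of conjunctive queries, possibly with constants, and $|q|$ is its number of atoms. With $q$ fixed, we call $D$ *certain* if all its repairs satisfy $q$. A *rewriting* is a first-order sentence that holds in exactly the certain databases. A *rewriting on $b$-bounded databases* only needs to be correct on those databases.

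**Turing machines.** Machines are deterministic, with one two-way infinite tape and a nonempty partial transition function $\delta$. A configuration $(p,\lambda,\omega)$ consists of a state and two arbitrary infinite words. The word $\lambda$ lists the cells to the left of the head, going outwards, and $\omega$ starts at the scanned cell. A machine is *mortal* if it halts from every configuration.

**Fact 3.1** (Hooper [12]). *The halting problem many-one reduces to the problem of whether a machine is mortal.*

A mortal machine halts within a uniform number of steps. Indeed, the sets of configurations that run for at least $n$ steps are nested closed subsets of a compact space. If all of them are nonempty, so is their intersection. In particular, mortality is semi-decidable.

**Circuits.** On a fixed universe, a first-order sentence is computed by a circuit of constant depth and polynomial size, with one input per possible fact. Such circuit families form the class $\mathrm{AC}^0$.

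**Fact 3.2** ([3, 8]). *Parity is not in $\mathrm{AC}^0$, even nonuniformly.*

## 4 General Transformation to Horn Clauses

Fix a query $q$ and a database $D$. A *position* is a consistent set $\sigma\subseteq D$. We view the construction of a falsifying repair as a game: an opponent names a block $B$ disjoint from $\sigma$, and an arbiter answers with a fact $f\in B$. The requirements on the arbiter $A$ and on an invariant $\mathit{Inv}$ are:

$$
\begin{aligned}
\top&\to \mathit{Inv}(\emptyset)\\
\mathit{Inv}(\sigma)\wedge(\sigma\models q)&\to\bot\\
\mathit{Inv}(\sigma)\wedge A_f(\sigma,B)&\to \mathit{Inv}(\sigma\cup\{f\})\\
\mathit{Inv}(\sigma)&\to \textstyle\bigvee_{f\in B}A_f(\sigma,B).
\end{aligned}
$$

The last formula is not Horn. Following [13], we absorb the arbiter into the invariant and pass to the complement. Since a choice determines the next position, one predicate suffices:

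$$
\begin{aligned}
(\sigma\models q)&\to \mathit{Doom}(\sigma)\\
\textstyle\bigwedge_{f\in B}\mathit{Doom}(\sigma\cup\{f\})&\to \mathit{Doom}(\sigma)\\
\mathit{Doom}(\emptyset)&\to\bot .
\end{aligned}
$$

A position is *doomed* if it belongs to the least solution of the first two clauses. The *depth* of $D$ is the least nesting depth of the second clause in a derivation of $\mathit{Doom}(\emptyset)$. It is infinite if there is no derivation. A *certificate* for $D$ is a set of whole blocks of $D$ whose union is certain.

**Theorem 4.1.**

1. *$D$ is certain iff its depth is finite.*
2. *If $D$ has a certificate of $N$ blocks, its depth is at most $N$.*
3. *For each $k$, one can compute a first-order sentence $\Phi_k$ that holds in exactly the databases of depth at most $k$.*

*Proof.* (1) By induction on derivations, every repair that extends a doomed position satisfies $q$. Conversely, if $\emptyset$ is not doomed, we can add one fact per block while remaining undoomed. The resulting repair falsifies $q$.

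(2) Apply the second clause to the blocks of the certificate in any order.

(3) A position reached within $k$ rounds is a list of at most $k$ facts, represented by tuples of variables. On such a list, $\sigma\models q$ is a quantifier-free condition. The second clause says that some new key has a nonempty block, all of whose facts lead to doomed positions. This is first-order, and we unfold it $k$ times. ∎

## 5 Encoding Mortality as Rewritability

We first express machine steps as local conditions on pointers. We then compile these conditions into one conjunctive query, and analyze it on arbitrary databases and on the intended ones.

### 5.1 Machines as Pointer Systems

Fix finite sets of unary function symbols and of *labels*. A *pointer structure* consists of a finite set $V$, a distinct element of $V$ for each label, and a partial function on $V$ for each function symbol.

**Definition 5.1.** A *rule* is a conjunction of equations $f(u)=t$, where $u$ is a variable and $t$ is a variable or a label. It has two distinct designated variables $y,y'$ and satisfies:

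- **(R1)** No two equations have the same left-hand side.
- **(R2)** Every variable is reachable from $y$ or $y'$ by following equations from argument to value.

A *pointer system* $\Gamma$ is a nonempty finite set of rules. A pair $(v,v')$ is a *step* of a pointer structure if some rule has a satisfying assignment with $y\mapsto v$ and $y'\mapsto v'$. The system is *$K$-bounded* if no pointer structure has a walk of more than $K$ steps.

For a machine $M$, the labels are its states and tape symbols. We use two abbreviations:

- $\langle y:p,l,w\rangle$ stands for $\mathit{st}(y)=p\wedge \mathit{lt}(y)=l\wedge \mathit{rt}(y)=w$.
- $w=a::w'$ stands for $\mathit{hd}(w)=a\wedge \mathit{tl}(w)=w'$.

For each transition $\delta(p,a)=(p',a',\mathrm{right})$, the system $\Gamma_M$ has the rule

$$\mathit{nxt}(y)=y',\quad \langle y:p,l,w\rangle,\quad w=a::w',\quad l'=a'::l,\quad \langle y':p',l',w'\rangle .$$

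For each transition $\delta(p,a)=(p',a',\mathrm{left})$ and each tape symbol $c$, it has the rule

$$
\begin{gathered}
\mathit{nxt}(y)=y',\quad \langle y:p,l,w\rangle,\quad l=c::l',\quad w=a::w_0,\\
w_1=a'::w_0,\quad w'=c::w_1,\quad \langle y':p',l',w'\rangle .
\end{gathered}
$$

Both kinds of rule satisfy (R1) and (R2).

**Lemma 5.2.**

1. *If $M$ is mortal, then $\Gamma_M$ is $K$-bounded for some $K$.*
2. *Otherwise, for each $n\geq1$ there are pointer structures $\mathfrak A_z$, $z\in\{0,1\}^n$, on a common universe of size $O(n^2)$, and distinct elements $v_\mathrm{in},v_\mathrm{out}$, with the following properties. Each function value depends on at most one bit of $z$, and $v_\mathrm{out}$ is reachable from $v_\mathrm{in}$ by steps iff $z$ has odd parity.*

*Proof.* (1) In any pointer structure, associate with each element $w$ an infinite word $[w]$. Its $j$-th letter is $\mathit{hd}(\mathit{tl}^j(w))$ if this is defined and is a tape symbol, and is blank otherwise. Then $w=a::w'$ implies $[w]=a[w']$.

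An element with $\langle v:p,l,w\rangle$ thus determines a configuration $(p,[l],[w])$. By inspection of the rules, a step leads from a configuration to its successor. So a walk of $n$ steps yields a run of $n$ steps, and the uniform bound of Section 3 applies.

(2) Take a run $c_0,\dots,c_n$. We may assume that $c_0$ is blank at distance greater than $n$ from the head. The universe consists of:

- the labels;
- the $O(n^2)$ suffixes of the half-tapes of $c_0,\dots,c_n$, with the evident $\mathit{hd}$ and $\mathit{tl}$;
- elements $(j,e)$ for $0\le j\le n$ and $e\in\{0,1\}$, on which $\mathit{st},\mathit{lt},\mathit{rt}$ describe $c_j$.

Put $\mathit{nxt}(j-1,e)=(j,e\oplus z_j)$. The steps are exactly the $\mathit{nxt}$-pairs. Take $v_\mathrm{in}=(0,0)$ and $v_\mathrm{out}=(n,1)$. ∎

### 5.2 From Pointer Systems to a Single Query

Let $\Gamma=\{\gamma_1,\dots,\gamma_m\}$. Rename the rules to have disjoint variables, and let $y_i,y_i'$ be the designated variables of $\gamma_i$. Let $L$ consist of the labels and new symbols $\mathsf{on},\mathsf{off},\kappa_1,\dots,\kappa_m$.

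In the query, all members of $L$ are *variables*. We also use a root variable $r$ and selector variables $s,s_1,\dots,s_m$. With new function symbols $\mathit{root},\mathit{src},\mathit{dst},\mathit{name}_c,\mathit{is}_c$ for $c\in L$, we write the following equations, for all $i\le m$ and all distinct $c,d\in L$:

$$
\begin{array}{ll}
\text{(E1)} & \mathit{root}(r)=r,\quad \mathit{name}_c(r)=c,\quad \mathit{is}_c(c)=\mathsf{on},\quad \mathit{is}_c(d)=\mathsf{off}\\[2pt]
\text{(E2)} & \mathit{root}(s_i)=r,\quad \mathit{name}_{\kappa_i}(s_i)=s\\[2pt]
\text{(E3)} & \text{the equations of }\gamma_i\\[2pt]
\text{(E4)} & \mathit{src}(y_i)=s_i,\quad \mathit{dst}(y_i)=r,\quad \mathit{src}(y_i')=r,\quad \mathit{dst}(y_i')=s_i .
\end{array}
$$

The equations (E4) are the tags of Section 2.3.

The schema has five binary relations $P,P',Q,Q',X$, each keyed on its first position. A *$P$-edge* from $u$ to $v$ is the pair of twin atoms $P(\underline u,v),P'(\underline u,v)$. A *$Q$-edge* is defined likewise. List all function symbols as $f_1,\dots,f_p$. We encode the equation $f_j(u)=t$ by a path from $u$ to $t$, through fresh variables, whose edges spell $PQ^jP$.

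The query $q_\Gamma$ consists of the encodings of (E1)–(E4) and the atoms

$$X(\underline{y_i},\mathsf{on}),\qquad X(\underline{y_i'},\mathsf{off})\qquad(1\le i\le m).$$

It is connected and has no constants.

### 5.3 Doomed Choices in Arbitrary Databases

Let $D$ be any database over this schema. A $P$-edge from $u$ to $v$ is *rigid* if the $P$-block and the $P'$-block with key $u$ are exactly $\{P(u,v)\}$ and $\{P'(u,v)\}$. The same definition applies to $Q$-edges. Following rigid paths that spell $PQ^jP$ defines a partial function $f_j$ on the elements of $D$.

A *frame* is an assignment $h$ that satisfies (E1)–(E4) with respect to these functions. It *uses* the facts $X(h(y_i),h(\mathsf{on}))$ and $X(h(y_i'),h(\mathsf{off}))$ for all $i$. These facts need not belong to $D$. A *selection* picks one fact from each $X$-block.

**Lemma 5.3.** *$D$ is certain iff every selection contains all the facts used by some frame.*

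*Proof.* Every repair contains all rigid edges, which gives the "if" direction.

For the converse, suppose that two twin blocks both exist and are not singletons with the same value. Then we can pick facts with different values from them. Doing so everywhere extends any selection to a repair whose only edges are the rigid ones. A match of $q_\Gamma$ in this repair is a frame whose used facts are all selected. ∎

Call an element $v$ *free* if its $X$-block has at least two facts and each of them is used by some frame.

**Lemma 5.4.** *Let $v$ be free.*

1. *All frames that use a fact with key $v$ agree on $r$ and on $L$, and they are injective on $L$.*
2. *For such a frame $h$, the block of $v$ consists of $\mathit{on}(v):=X(v,h(\mathsf{on}))$ and $\mathit{off}(v):=X(v,h(\mathsf{off}))$.*

*Moreover, for each frame $h$ there is at most one $i$ such that $h(y_i)$ or $h(y_i')$ is free.*

*Proof.* If $h$ uses a fact with key $v$, then (E4) shows that $\mathit{src}(v)$ is $h(r)$ or some $h(s_i)$. In both cases $\mathit{root}(\mathit{src}(v))=h(r)$. So $h(r)$ depends only on $v$, and by (E1) so does the restriction of $h$ to $L$.

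Only two facts with key $v$ can therefore be used. Since $v$ is free, they are distinct and form its block. In particular $h(\mathsf{on})\ne h(\mathsf{off})$. If $h(c)=h(d)$ for distinct $c,d\in L$, applying $\mathit{is}_c$ would give $h(\mathsf{on})=h(\mathsf{off})$. This proves (1) and (2).

Both facts of $v$ are used. So some frame maps an unprimed variable $y_j$ to $v$, and some frame maps a primed variable $y'_k$ to $v$. By (E4), both $\mathit{dst}(v)$ and $\mathit{src}(v)$ equal the common value of $r$.

Now suppose that $h(y_i)$ or $h(y_i')$ is free. Then (E4) gives $h(s_i)=h(r)$. By (E2) and (E1),

$$h(s)=\mathit{name}_{\kappa_i}(h(r))=h(\kappa_i).$$

As $h$ is injective on $L$, this determines $i$. ∎

Call a frame *viable* if every fact it uses belongs to $D$ and lies in a singleton block or in the block of a free element. By Lemma 5.4, viable frames are of four kinds, according to the facts they use in blocks of free elements:

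| Kind | Facts used at free elements |
|---|---|
| plain | none |
| start at $v$ | $\mathit{off}(v)$ |
| stop at $v$ | $\mathit{on}(v)$ |
| link from $v$ to $v'$ | $\mathit{on}(v)$ and $\mathit{off}(v')$, where $v=h(y_i)$ and $v'=h(y_i')$ for some $i$ |

A *chain* of length $\ell\ge0$ consists of a start at $v_0$, a link from $v_{j-1}$ to $v_j$ for each $1\le j\le\ell$, and a stop at $v_\ell$.

**Proposition 5.5.** *$D$ is certain iff it has a plain frame or a chain. Hence $\mathrm{CERTAINTY}(q_\Gamma)$ is in polynomial time. If $\Gamma$ is $K$-bounded, every certain database has a certificate of at most $(K+2)|q_\Gamma|$ blocks.*

*Proof.* Suppose that there is neither a plain frame nor a chain. Let $\mathit{Dm}$ be the least set of free elements that satisfies the Horn clauses

$$\text{stop at }v\;\to\; \mathit{Dm}(v),\qquad\quad \text{link from }v\text{ to }v'\;\wedge\; \mathit{Dm}(v')\;\to\; \mathit{Dm}(v).$$

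These are the clauses of Section 4, specialized to $q_\Gamma$: at an element of $\mathit{Dm}$, choosing $\mathit{on}$ is doomed.

Select $\mathit{off}(v)$ for $v\in \mathit{Dm}$, and $\mathit{on}(v)$ for all other free $v$. In every other $X$-block with at least two facts, select a fact that no frame uses. A frame whose used facts are all selected must then be viable. It is not plain, by assumption. It is not a stop or a link, by the two clauses. It is not a start, because a start at an element of $\mathit{Dm}$ would begin a chain. By Lemma 5.3, $D$ is not certain.

Conversely, a plain frame gives a match of $q_\Gamma$ that lies entirely in singleton blocks. These form a certificate of at most $|q_\Gamma|$ blocks.

Given a chain of length $\ell$, take the blocks that meet the matches given by its $\ell+2$ frames. In any repair of these blocks, consider the least $j$ for which $\mathit{off}(v_j)$ is selected. If $j=0$, the start is matched. If $j>0$, the link into $v_j$ is matched. If there is no such $j$, the stop is matched. So these at most $(\ell+2)|q_\Gamma|$ blocks form a certificate.

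Since $q_\Gamma$ is fixed, all frames can be enumerated in polynomial time, and finding a chain is a reachability problem.

Finally, by Lemma 5.4, all frames of a chain agree on $L$ and are injective on it. Interpret the labels by these common values, and the function symbols by rigid paths. This makes the elements of $D$ a pointer structure. By (E3), each link of the chain is a step of this structure, so $\ell\le K$. ∎

### 5.4 Reachability in the Intended Databases

Let $\mathfrak A$ be a pointer structure with universe $V$, and let $v_\mathrm{in}\ne v_\mathrm{out}$ be elements of $V$. We extend $\mathfrak A$ to a structure $\mathfrak B$ as follows.

1. Add new elements $r,\mathsf{on},\mathsf{off},\kappa_1,\dots,\kappa_m$. Define function values by reading (E1) literally.
2. Put $\mathit{src}(v)=\mathit{dst}(v)=r$ for all $v\in V$.
3. For each pair $i\ne j$, add an element $s_{ij}$ with $\mathit{root}(s_{ij})=r$ and $\mathit{name}_{\kappa_j}(s_{ij})=\kappa_i$.
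4. For each pair $i\ne j$, add an element $u^i$ for each variable $u$ of $\gamma_j$. Define function values by reading (E3) and (E4) for rule $j$, with $u^i$ in place of $u$ and $s_{ij}$ in place of $s_j$.

All other values are undefined. The definitions do not clash, by (R1) and because labels are never arguments in a rule. Item 4 supplies a dummy match of rule $j$, to be used when rule $i$ is selected.

The database $D(\mathfrak A,v_\mathrm{in},v_\mathrm{out})$ represents $\mathfrak B$. For each element $x$ of $\mathfrak B$, it has auxiliary elements $(x,0),\dots,(x,p)$ and a $P$-edge from $x$ to $(x,0)$. For $1\le j\le p$, it has a $Q$-edge from $(x,j-1)$ to $(x,j)$, and a $P$-edge from $(x,j)$ to $f_j(x)$ if this value is defined. Its $X$-facts are:

- $X(v,\mathsf{on})$ for $v\in V\setminus\{v_\mathrm{out}\}$;
- $X(v,\mathsf{off})$ for $v\in V\setminus\{v_\mathrm{in}\}$;
- $X(y_j^{\,i},\mathsf{on})$ and $X(y_j'^{\,i},\mathsf{off})$ for $i\ne j$.

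**Proposition 5.6.** *The database $D(\mathfrak A,v_\mathrm{in},v_\mathrm{out})$ is $2$-bounded. It is certain iff $v_\mathrm{out}$ is reachable from $v_\mathrm{in}$ by steps of $\mathfrak A$.*

*Proof.* The bound on blocks is immediate, and all edges are rigid. No path spelling $PQ^jP$ starts at an auxiliary element, since elements of $\mathfrak B$ have no outgoing $Q$-edge. The functions defined by rigid paths are therefore exactly those of $\mathfrak B$.

Let $h$ be a frame. The only fixed point of $\mathit{root}$ is $r$, so $h$ is the identity on $r$ and on $L$. By (E2), $h(s)=\kappa_i$ for some $i$. The only element that $\mathit{name}_{\kappa_i}$ sends to $\kappa_i$ is $r$, so $h(s_i)=r$.

By (E4), both tags of $h(y_i)$ and of $h(y_i')$ equal $r$, so these two elements lie in $V$. By (R2), all variables of $\gamma_i$ are mapped into $V$. Thus every frame uses $X(v,\mathsf{on})$ and $X(v',\mathsf{off})$ for some step $(v,v')$.

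Conversely, let $(v,v')$ be a step by rule $i$. Extend its assignment by $s\mapsto\kappa_i$ and $s_i\mapsto r$, and for each $j\ne i$ by $s_j\mapsto s_{ij}$ and the dummy match of $\gamma_j$. This is a frame. It uses $X(v,\mathsf{on})$, $X(v',\mathsf{off})$, and otherwise only facts from singleton blocks.

By Lemma 5.3, the database is certain iff every selection has a step from an $\mathsf{on}$ element to an $\mathsf{off}$ element. If $v_\mathrm{out}$ is reachable from $v_\mathrm{in}$, such a step occurs along the path. Otherwise, selecting $\mathsf{on}$ at exactly the reachable elements of $V$ avoids one. ∎

Let $q_M$ be the query $q_{\Gamma_M}$.

**Theorem 5.7.** *From a Turing machine $M$ one can compute a connected, constant-free conjunctive query $q_M$, over five binary relations with unary keys, such that $\mathrm{CERTAINTY}(q_M)$ is in polynomial time and:*

1. *If $M$ is mortal, some $\Phi_k$ is a rewriting of $q_M$.*
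2. *Otherwise, $\mathrm{CERTAINTY}(q_M)$ is not in $\mathrm{AC}^0$, even on $2$-bounded databases.*

*Consequently, it is undecidable whether a conjunctive query has a rewriting. The same holds for rewritings on $b$-bounded databases, for every $b\ge2$.*

*Proof.* The polynomial bound is part of Proposition 5.5. If $M$ is mortal, Lemma 5.2(1) and Proposition 5.5 bound the size of certificates, and Theorem 4.1 gives the rewriting.

Otherwise, take the structures $\mathfrak A_z$ of Lemma 5.2(2). The databases $D(\mathfrak A_z,v_\mathrm{in},v_\mathrm{out})$ share a universe of polynomial size, and the presence of each fact depends on at most one bit of $z$. By Proposition 5.6, such a database is certain iff $z$ has odd parity. Fact 3.2 gives (2), and Fact 3.1 gives undecidability. ∎

**Corollary 5.8.** *No computable function of $q$ bounds the length of a shortest rewriting for all conjunctive queries $q$ that have one.*

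*Proof.* Such a bound would leave finitely many candidate sentences, up to renaming. Each incorrect candidate is refuted by a finite database, so the absence of a rewriting would be semi-decidable. By Theorem 5.7, so would immortality. Since mortality is semi-decidable, this contradicts Fact 3.1. ∎

## 6 Completeness of Unfolding for Bounded Blocks

We now allow arbitrary schemas, keys and queries. We first prove a preservation theorem for consistent databases, and then apply it to certainty.

### 6.1 Homomorphism Preservation under Keys

Fix a schema and a finite set $C$ of constants. In this subsection, a *structure* is a **consistent** database together with a finite nonempty universe that contains its entries and $C$. Homomorphisms fix $C$.

A formula is *positive* if it is built from atoms, equalities, $\top$ and $\bot$ using $\wedge$, $\vee$ and $\exists$. Homomorphisms preserve positive formulas. If a positive formula holds at a tuple, it also holds in the substructure induced by the tuple, $C$, and at most one *witness* per quantifier.

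A formula is *simple* if it is a Boolean combination of positive formulas, called its *components*. We will remove quantifier blocks in front of a simple formula one at a time, by passing to a structure that contains spare copies of small pieces.

**Adding copies.** Fix numbers $K$ and $n$. A *pattern* $\pi=(F,Y,Z)$ consists of disjoint sets $Y,Z$ of variables, drawn from a fixed set of $K$ variables, and a set $F$ of atoms over $Y\cup Z$. We require that $F$ be consistent and that every atom of $F$ have a variable of $Y$ in its key. There are finitely many patterns.

A *base* for $\pi$ in a structure $A$ is an injective map $g:Z\to A$ that extends to a map on $Y\cup Z$ sending $F$ into the facts of $A$.

The structure $T(A)$ extends $A$ by one *copy* for each pattern $\pi$, base $g$ and index $i\in\{0,\dots,n\}$. The copy has a new element for each variable of $Y$. Its facts are those of $F$, with $Y$ replaced by the new elements and $Z$ replaced according to $g$.

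The key of a new fact contains a new element, so it could clash only with a fact of the same copy. That copy is isomorphic to $F$, so $T(A)$ is consistent. Sending each copy along an extension of its base gives a homomorphism $T(A)\to A$ that is the identity on $A$. We call it the *retraction*.

Each element of $T(A)$ has a *sort* and a *code*. An old element has the sort "old" and is its own code. A new element has a sort $(\pi,i,y)$ with $y\in Y$, and its code is the tuple $g$. There are finitely many sorts, and the valid codes of each sort are defined in $A$ by a simple formula.

We say that a formula $\theta(\bar x)$ *translates* if, for every choice of sorts for $\bar x$, there is a simple formula in the codes that holds in $A$ iff $\theta$ holds in $T(A)$. The simple formula must not depend on $A$.

**Lemma 6.1.** *Every simple formula translates.*

*Proof.* It suffices to treat a positive formula $\psi(\bar x)$. Distinguish cases according to which arguments lie in the same copy. This is a quantifier-free condition on the codes.

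Copies that contain no argument can be retracted into $A$. We may therefore evaluate $\psi$ in the substructure formed by $A$ and the copies that contain arguments. In each case, this substructure has a fixed finite list of new elements.

Replace each existential quantifier by the disjunction of a quantifier over $A$ and an instance for each of these new elements. Atoms and equalities with only old arguments are evaluated in $A$. An equality with a new argument has a fixed truth value. An atom with a new argument is determined by the pattern, and becomes a positive combination of equalities between its old arguments and code entries. The result is positive. ∎

**Lemma 6.2.** *Let $\beta(\bar x,\bar z)$ be simple. If $n\ge|\bar x|$, and $K$ is at least $|\bar x|+|\bar z|+|C|$ plus the number of quantifiers in $\beta$, then $\exists\bar z\,\beta$ translates.*

*Proof.* Fix a tuple $\bar c$ in $T(A)$. Let $U$ consist of $C$ and the entries of the codes of $\bar c$. Let $W$ consist of $U$ and the new elements of all copies that contain an entry of $\bar c$. A fact that contains a new element of $W$ lies entirely within $W$.

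*Step 1: moving the witnesses.* Suppose that $\beta(\bar c,\bar d)$ holds in $T(A)$. Let $E$ consist of $C$, $\bar c$, $\bar d$, and witnesses for the true components of $\beta$. Then $|E|\le K$.

Let $Z$ be the least subset of $E$ that contains $E\cap U$ and is closed in the following sense: if a fact within $E$ has its key in $Z$, then all its entries are in $Z$. A fact whose key entries are all old is a fact of $A$, so $Z\subseteq A$.

Put $Y=E\setminus(W\cup Z)$, and let $F$ be the set of facts within $E$ that contain an element of $Y$. Such a fact contains no new element of $W$, so its entries lie in $Y\cup Z$. Since $Z$ is closed, its key meets $Y$. Hence $(F,Y,Z)$ is a pattern, up to renaming. The retraction shows that the inclusion of $Z$ in $A$ is a base for it.

Among the $n+1$ corresponding copies, choose one that contains no entry of $\bar c$ as a new element. Define two maps:

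- $e:E\to T(A)$ sends $Y$ to the new elements of this copy and fixes everything else.
- $e':T(A)\to T(A)$ sends these new elements back to $Y$ and fixes everything else.

Both maps are homomorphisms, where $E$ carries the induced facts. Both fix $\bar c$, and $e'(e(\bar d))=\bar d$. By $e$, every component true at $(\bar c,\bar d)$ is true at $(\bar c,e(\bar d))$. By $e'$, the converse holds. So $\beta(\bar c,e(\bar d))$ holds. Moreover, all entries of the codes of $e(\bar d)$ lie in $U\cup Z$.

*Step 2: naming the witnesses.* Define *lookup terms* as follows. Code variables of $\bar x$ and constants are terms. If $\bar t$ is a tuple of terms, then so is $R_j(\bar t)$, which denotes the $j$-th entry of the $R$-fact with key $\bar t$, if that fact exists.

For each term $t$, the condition $v=t$ is a positive formula. It has at most one solution $v$, because $A$ is consistent. Every element of $U\cup Z$ is the value of a term of depth at most $K$, and there are finitely many such terms.

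By Step 1 and Lemma 6.1, $\exists\bar z\,\beta$ is therefore equivalent to a finite disjunction, over sorts for $\bar z$ and terms for their code entries, of formulas

$$\exists\bar v\,(\lambda\wedge\chi).$$

Here $\lambda$ equates $\bar v$ with the chosen terms. The simple formula $\chi$ says that the codes are valid and that $\beta$ holds of the elements they denote.

Since $\lambda$ has at most one solution, this disjunct is equivalent to $(\exists\bar v\,\lambda)\wedge\chi^*$, where $\chi^*$ replaces each component $\psi$ of $\chi$ by $\exists\bar v\,(\lambda\wedge\psi)$. This formula is simple. ∎

**Theorem 6.3.** *Let $\varphi$ be a first-order sentence that is preserved by homomorphisms between finite consistent structures. Then there is an $N$ such that every such structure satisfying $\varphi$ has a substructure with at most $N$ facts that satisfies $\varphi$.*

*Proof.* Write $\varphi$ as $j$ blocks of like quantifiers followed by a simple formula $\beta$. We show that if $j\ge1$, then $\varphi$ is equivalent on structures to a sentence of this form with $j-1$ blocks.

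Choose $K$ and $n$ as in Lemma 6.2 for the innermost block. There are homomorphisms in both directions between $A$ and $T(A)$, so $A\models\varphi$ iff $T(A)\models\varphi$.

We express the latter condition in $A$. The innermost block, together with $\beta$, becomes a simple formula by Lemma 6.2. If the block is universal, we apply the lemma to $\neg\beta$. Each outer block becomes a finite disjunction or conjunction, over sorts, of blocks of the same kind, relativized to valid codes. The relativizing formulas are simple. Pulling the quantifiers to the front gives $j-1$ blocks followed by a simple formula.

The new sentence is equivalent to $\varphi$, so it is again preserved by homomorphisms. By induction, $\varphi$ is equivalent to a simple sentence.

Given a model of that sentence, take the substructure induced by $C$, one arbitrary element, and witnesses for the true components. It satisfies the same components, and its size is bounded in terms of the sentence alone. ∎

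### 6.2 From Preservation to Rewritings

**Theorem 6.4.** *For every union of conjunctive queries $q$, under arbitrary primary keys, and every $b\ge2$, the following are equivalent:*

1. *$q$ has a rewriting on $b$-bounded databases.*
2. *For some $N$, every certain $b$-bounded database has a certificate of at most $N$ blocks.*
3. *Some $\Phi_k$ is a rewriting of $q$ on $b$-bounded databases.*

*Proof.* Theorem 4.1 gives (2) ⇒ (3), and (3) ⇒ (1) is immediate.

Assume (1), with rewriting $\varphi$, and let $C$ contain the constants of $q$ and $\varphi$. For each relation $R(\underline{\bar k},\bar v)$, introduce a *wide* relation $R^b(\underline{\bar k},\bar v_1,\dots,\bar v_b)$. A consistent structure $A$ over the wide schema defines a $b$-bounded database

$$\mathit{db}(A)=\{R(\bar k,\bar v_j): R^b(\bar k,\bar v_1,\dots,\bar v_b)\in A,\ 1\le j\le b\}.$$

Facts of $A$ correspond bijectively to blocks of $\mathit{db}(A)$. Every $b$-bounded database arises in this way, by repeating values where necessary. Since $\mathit{db}(A)$ is first-order definable in $A$, there is a sentence $\varphi^b$ that holds in $A$ iff $\mathit{db}(A)$ is certain.

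We claim that homomorphisms preserve $\varphi^b$. Let $h:A\to A'$, where $\mathit{db}(A)$ is certain, and take a repair of $\mathit{db}(A')$. Describe it by an index $j$ for each fact of $A'$. Give each fact of $A$ the index of its image under $h$. This defines a repair of $\mathit{db}(A)$, which $h$ maps into the given repair. The former satisfies $q$, and hence so does the latter.

By Theorem 6.3, there is an $N$ such that every model $A$ of $\varphi^b$ contains a model $A_0$ with at most $N$ facts. The blocks of $\mathit{db}(A_0)$ are whole blocks of $\mathit{db}(A)$, so they form the required certificate. ∎

*Example.* The databases $D_n$ of Section 2.1 are $2$-bounded, and their only certificate consists of all their blocks. By Theorem 6.4, $q_0$ has no rewriting.

**Corollary 6.5.** *For each $b\ge2$, the existence of a rewriting on $b$-bounded databases is $\Sigma^0_1$-complete. There is an algorithm that outputs such a rewriting whenever one exists.*

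*Proof.* Hardness follows from Theorem 5.7 and Fact 3.1.

For $N=|q|,|q|+1,\dots$, test whether every certain $b$-bounded database with at most $bN+1$ blocks has a certificate of at most $N$ blocks. Up to renaming of elements other than the constants of $q$, this is a finite test. If a rewriting exists, some test succeeds by Theorem 6.4.

Suppose that the test succeeds for $N$. We show that every certain $b$-bounded database $D$ has a certificate of at most $N$ blocks, by induction on its number of non-singleton blocks. If there are none, any match of $q$ gives a certificate.

Otherwise, take a non-singleton block $B$. For each $f\in B$, replacing $B$ by $\{f\}$ leaves a certain database, which by induction has a certificate of at most $N$ blocks. The corresponding blocks of $D$, for all $f\in B$, together with $B$, form a certificate of at most $bN+1$ blocks. The test supplies a certificate of at most $N$ blocks among them.

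By Theorem 4.1, the algorithm can output $\Phi_N$. ∎

## 7 Related Work

**Rewritability under primary keys.** For self-join-free queries, rewritability is decidable [16], and it remains so with multiple keys [17] or unary foreign keys [10]. With self-joins, classifications are known for a single binary relation [2] and for path queries [14]. The closest result to ours is the decision procedure of Koutris, Ouyang and Wijsen [15] for GraphBCQ, a class of queries with unary keys. Theorem 5.7 shows that it cannot be extended to all queries with unary keys, even over binary relations. Lutz and Wolter [18] decide rewritability for certain other classes of constraints and queries, through a correspondence with constraint satisfaction.

**Doomed states and fixpoint algorithms.** The passage from an arbiter and an invariant to Horn clauses over doomed states is due to Itzhaky, Shoham and Vizel [13], who use it to verify hyperproperties. In consistent query answering, the same recursion, restricted to sets of boundedly many facts, is the algorithm $\mathrm{Cert}_k$ of Figueira, Padmanabha, Segoufin and Sirangelo [7]. We claim no novelty for the recursion itself. They show that rewritability coincides with boundedness of their fixpoint for self-join-free queries and path queries. Theorem 6.4 is incomparable with that result: it covers all queries, but assumes bounded blocks.

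**Boundedness of recursion.** Using Hooper's theorem to prove undecidability of boundedness is an idea of Hillebrand, Kanellakis, Mairson and Vardi [11], developed for Datalog. Abiteboul [1] showed that Datalog boundedness is undecidable with a single recursive rule. In those settings the input is trusted and the recursion is written explicitly. Here the recursion arises from repairs of a nonrecursive query, and every input relation is subject to repair. The twin atoms and the tags address this difference.

**Preservation theorems.** Theorem 6.4 is in the tradition of Ajtai and Gurevich [4], who showed that first-order definable Datalog queries are bounded, and of Atserias [6], who proved an analogous result for constraint satisfaction. When all positions belong to keys, Theorem 6.3 is Rossman's theorem [19]. The idea of gluing small copies onto a structure that remains a retract comes from his proof. His theorem does not apply directly here, because gluing over arbitrary tuples violates keys. We glue only over sets that are closed under key lookups, and use the uniqueness of lookups to eliminate quantifiers.

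## 8 Conclusion

First-order rewritability of consistent answers under primary keys is undecidable for conjunctive queries. This already holds over a fixed binary schema and for queries whose certainty problem is tractable. When blocks are bounded, the Horn clauses for doomed states account for all rewritings: one exists exactly when a finite unfolding is correct, and it can then be found.

Two questions remain. We do not know whether unfolding is complete without a bound on block size, since our proof gives a depth bound that may depend on $b$. We also do not know how far the number of binary relations in Theorem 5.7 can be reduced.

## References

[1] S. Abiteboul. Boundedness is undecidable for Datalog programs with a single recursive rule. *Information Processing Letters*, 1989.

[2] F. Afrati, P. Kolaitis, A. Vasilakopoulos. Consistent answers of conjunctive queries on graphs. arXiv:1503.00650, 2015.

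[3] M. Ajtai. $\Sigma^1_1$-formulae on finite structures. *Annals of Pure and Applied Logic*, 1983.

[4] M. Ajtai, Y. Gurevich. Datalog vs first-order logic. *Journal of Computer and System Sciences*, 1994.

[5] M. Arenas, L. Bertossi, J. Chomicki. Consistent query answers in inconsistent databases. *PODS*, 1999.

[6] A. Atserias. On digraph coloring problems and treewidth duality. *European Journal of Combinatorics*, 2008.

[7] D. Figueira, A. Padmanabha, L. Segoufin, C. Sirangelo. A simple algorithm for consistent query answering under primary keys. *Logical Methods in Computer Science* 21(1), 2025.

[8] M. Furst, J. Saxe, M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Mathematical Systems Theory*, 1984.

[9] A. Fuxman, R. Miller. First-order query rewriting for inconsistent databases. *Journal of Computer and System Sciences*, 2007.

[10] M. Hannula, J. Wijsen. A dichotomy in consistent query answering for primary keys and unary foreign keys. *PODS*, 2022.

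[11] G. Hillebrand, P. Kanellakis, H. Mairson, M. Vardi. Undecidable boundedness problems for Datalog programs. *Journal of Logic Programming*, 1995.

[12] P. Hooper. The undecidability of the Turing machine immortality problem. *Journal of Symbolic Logic*, 1966.

[13] S. Itzhaky, S. Shoham, Y. Vizel. Hyperproperty verification as CHC satisfiability. *ESOP*, 2024.

[14] P. Koutris, X. Ouyang, J. Wijsen. Consistent query answering for primary keys on path queries. *PODS*, 2021.

[15] P. Koutris, X. Ouyang, J. Wijsen. Consistent query answering for primary keys on rooted tree queries. *PODS*, 2024. arXiv:2310.19642.

[16] P. Koutris, J. Wijsen. Consistent query answering for self-join-free conjunctive queries under primary key constraints. *ACM Transactions on Database Systems*, 2017.

[17] P. Koutris, J. Wijsen. First-order rewritability in consistent query answering with respect to multiple keys. *PODS*, 2020.

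[18] C. Lutz, F. Wolter. On the relationship between consistent query answering and constraint satisfaction problems. *ICDT*, 2015.

[19] B. Rossman. Homomorphism preservation theorems. *Journal of the ACM*, 2008.

[20] J. Wijsen. Foundations of query answering on inconsistent databases. *SIGMOD Record*, 2019.
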